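\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newcommand{\pa}{\partial}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tf}{\operatorname{tf}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\gt}{\widetilde{g}}
\newcommand{\Rt}{\widetilde{R}}
\newcommand{\nt}{\widetilde{\nabla}}
\newcommand{\wh}{\widehat}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
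\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\spin}{\mathfrak{spin}}
\newcommand{\nf}{\infty}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\title[Global Poincar\'e Metrics]{Global Poincar\'e Metrics in Indefinite
Signature and Ambient Metrics of Holonomy $\Spin(3,4)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}\label{intro}

The ambient metric construction of Fefferman-Graham \cite{FG1}, \cite{FG2}
turns a real-analytic conformal manifold $(M,c)$ of signature $(p,q)$ and
dimension $n=p+q$ into a Ricci-flat metric
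\begin{equation}\label{ambient}
\gt=2\rho\,dt^2+2t\,dt\,d\rho+t^2g_\rho,\qquad g_0=g\in c,
\end{equation}
near $\{\rho=0\}$ in $\R_+\times M\times\R$. Building on \cite{LN},
Graham-Willse showed in \cite{GW} that this produces an
infinite-dimensional family of metrics of holonomy split $G_2$. They
suggested that holonomy $\Spin(3,4)$ might be obtained in the same way from
generic 3-plane fields on 6-manifolds, and Hammerl \cite{H} has recently
carried this out locally when the obstruction tensor vanishes.
Graham-Willse also pointed out the basic limitation of the method: $g_\rho$
is given by a series in $\rho$, and one has no control over how far the
solution extends. In this paper we show that in indefinite signature the
free data in the series can be chosen so that the solution is global.

The problem is best stated in terms of Poincar\'e metrics. On $\{\rho<0\}$,
$\gt$ is the cone over
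\begin{equation}\label{poincare}
g_+=r^{-2}(dr^2+g_r),\qquad \rho=-r^2/2,
\end{equation}
and $\Ric(g_+)=-ng_+$. Let $\overline X$ be a compact manifold with
boundary. A metric $g_+$ on its interior is {\it Poincar\'e-Einstein} if
$\Ric(g_+)=-ng_+$ and, for a defining function $x$ of the boundary,
$x^2g_+$ extends to a $C^2$ metric on $\overline X$. The conformal class
induced on the boundary is the conformal infinity. The Fefferman-Graham
series gives such a metric only on a collar. The global question is which
conformal structures occur at infinity of a Poincar\'e-Einstein metric.

In definite signature the equation is elliptic, and there is a perturbation
theory going back to \cite{GL}; see \cite{Bi}, \cite{L}. In Lorentzian
signature it can be solved for finite time as an initial-boundary value
problem (\cite{F}, \cite{EK}). If $p,q\geq2$ it is neither elliptic nor
hyperbolic. Explicit solutions are available for special conformal classes
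(see \cite{FG2}, \cite{ALN}), but we know of no earlier global existence
theorem in these signatures, even for small perturbations of the flat model.

There is one formal condition to take into account. The trace-free part $k$
of the coefficient of $r^n$ in $g_r$ is not determined by $g$. It is subject
only to an equation $\dv k=\zeta_g$, where $\zeta_g$ is a natural 1-form
which is zero for $n$ odd. We call $(M,c)$ {\it formally fillable} if this
equation has a solution on $M$ for some real-analytic $g\in c$. This says
just that the series exists to infinite order. It is automatic if $n$ is
odd, or if $M$ is compact and $c$ has no nonzero conformal Killing field.
Throughout, $M$ is connected and without boundary.

\begin{theorem}\label{main}
Let $(M,c)$ be a compact real-analytic conformal manifold of signature
$(p,q)$, where $p,q\geq2$ and $n\geq5$. If $n$ is even, assume that $(M,c)$
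is formally fillable. Then there is a Poincar\'e-Einstein metric on
$M\times[0,\nf]$, real-analytic in the interior, whose conformal infinity on
$M\times\{0\}$ is $c$.
\end{theorem}

No smallness, symmetry or curvature condition is imposed on $c$. The
corresponding statement in definite signature is false already for the round
sphere, by the theorem of Witten-Yau \cite{WY}. For the ambient metric we
obtain:

\begin{theorem}\label{entire}
Under the hypotheses of Theorem~\ref{main}, there is a Ricci-flat metric
\eqref{ambient} defined on all of $\R_+\times M\times\R$. It is $C^2$, and
is real-analytic where $\rho\neq0$. It is $C^\nf$ if $n$ is even and the
obstruction tensor of $c$ vanishes.
\end{theorem}

Our third result is that the global solution can be made to have
exceptional holonomy. A 3-plane field $\cD$ on a 6-manifold is generic if
$\cD+[\cD,\cD]=TM$. Bryant \cite{Br} showed that an oriented generic $\cD$
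determines a conformal structure of signature $(3,3)$.

\begin{theorem}\label{spin}
Let $\cD$ be an oriented real-analytic generic 3-plane field on a compact
6-manifold $M$. Assume that $\cD$ has a line subbundle and that Bryant's
conformal structure $c$ is formally fillable. Then the metric in
Theorem~\ref{main} can be chosen so that its cone $\gt$, defined on
$\R_+\times M\times(-\nf,0)$, has a parallel non-null half-spinor and has
restricted holonomy equal to $\Spin(3,4)$.
\end{theorem}

Here $\Spin(3,4)$ denotes the connected group. The parallel spinor means
that $g_+$ is the metric of a nearly parallel split $G_2$-structure
(\cite{Ka}). The obstruction tensor is not assumed to vanish.

These theorems have limitations which should be stated. The conformal
infinity on the second component $M\times\{\nf\}$ is produced by the
construction and is not prescribed. (Some second component is unavoidable
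when $M$ does not bound.) In indefinite signature conformal compactness
does not imply geodesic completeness, and we do not claim the latter.
Finally, Theorem~\ref{main} applies to all the compact conformal structures
of signature $(2,3)$ considered in \cite{GW}, but we do not know whether
holonomy $G_2$ can be retained.

The proofs exploit the freedom in $k$, which we take to be large. For a
symmetric 2-tensor $\ka$ write $|\ka|^2=\ka_{ij}\ka^{ij}$. In indefinite
signature this can be negative.

\begin{theorem}\label{large}
Let $(M,g)$ be a compact real-analytic pseudo-Riemannian manifold,
$n\geq3$. Let $k$, $\ka$ be real-analytic trace-free symmetric 2-tensors with
$\dv k=\zeta_g$, $\dv\ka=0$ and $|\ka|^2<0$ everywhere. Then for all
sufficiently large $\la$, the formal solution determined by $(g,k+\la\ka)$
is the expansion at $r=0$ of a Poincar\'e-Einstein metric \eqref{poincare}
on $M\times[0,\nf]$, real-analytic in the interior.
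\end{theorem}

\begin{proposition}\label{tt}
Let $(M,g)$ be compact and real-analytic, $n\geq4$. If $M$ carries a
continuous trace-free symmetric 2-tensor with $|\ka|^2<0$ everywhere, then
it carries one which is real-analytic and divergence-free.
\end{proposition}

The hypothesis of Proposition~\ref{tt} always holds when $pq>n$, which is
the range of Theorem~\ref{main}. In signature $(2,2)$ and in Lorentzian
signature it is a topological condition, and when it holds (with $n\geq4$)
we obtain the conclusion of Theorem~\ref{main} in these cases too.

After a rescaling, large $\la$ corresponds to slow variation along $M$, and
in the limit the Einstein equation becomes an ordinary differential equation
at each point. This is the long wavelength approximation familiar in
relativity. When $|\ka|^2<0$, the solution of the limiting equation passes
through a neck and reaches a second conformal boundary. It is an anti-de
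Sitter Kasner metric with complex exponents. The mechanism is that of the
axion wormholes of \cite{GS} (see also \cite{MMM}); vacuum wormholes with
homogeneous Lorentzian slices appear in \cite{AO}. Since the slices grow
exponentially toward both ends, the total loss of analyticity in the
Cauchy-Kovalevskaya argument is finite, and this makes a perturbation
possible on the whole interval. Proposition~\ref{tt} is proved by Gromov's
convex integration. In Theorem~\ref{spin} the holonomy forces $\ka$ to be
null. There we use an anisotropic rescaling, and the neck is created by the
nonintegrability of $\cD$.

The paper is arranged as follows. \S\ref{background} reviews the formal
theory and the divergence operator. In \S\ref{global} we prove a global
existence result covering both rescalings and deduce Theorem~\ref{large}.
In \S\ref{convex} we construct divergence-free tensors and prove
Proposition~\ref{tt} and Theorems~\ref{main} and \ref{entire}.
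Theorem~\ref{spin} is proved in \S\ref{holonomy}. \S\ref{appendix} is an
appendix containing the explicit solution on a nilpotent group which is used
in \S\ref{holonomy}.

\section{Ambient Metrics and Poincar\'e Metrics}\label{background}

From now on $(M,g)$ is compact and real-analytic of dimension $n\geq3$. We
use without comment that real-analytic vector bundles on $M$ have
real-analytic positive definite metrics and connections, and that
real-analytic sections are dense in the $C^\nf$ topology (\cite{Gra}). We
write $g_\rho$ and $g_r$ for the same family in its two parametrizations.
Since $\gt=-d(rt)^2+(rt)^2g_+$, the equations $\Ric(\gt)=0$ and
$\Ric(g_+)=-ng_+$ are equivalent on $\{\rho<0\}$.

We need the following result of Fefferman-Graham (Theorems 3.9, 3.10 and 4.8
of \cite{FG2}). There is a natural 1-form $\zeta_g$, zero for $n$ odd, such
that for each trace-free symmetric $k$ with $\dv k=\zeta_g$ there is a
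unique formal solution
\begin{equation}\label{series}
g_r\sim\sum_{j\geq0}\ \sum_{0\leq l\leq j/n}g_{j,l}\,r^j(\log r)^l,
\qquad g_{0,0}=g,\quad \tf g_{n,0}=k,
\end{equation}
of $\Ric(g_+)=-ng_+$. The terms with $j<n$ have $j$ even and do not depend on
$k$. If $n$ is odd there are no logarithms. If $n$ is even, only even $j$
occur, and there are no logarithms when the obstruction tensor vanishes.
Written in terms of $\rho$ and $\log|\rho|$, the series for $n$ even solves
$\Ric(\gt)=0$ for both signs of $\rho$. Convergence near $r=0$ is discussed
in \cite{FG2}, \cite{Ki}, \cite{R}; we will not use it.

Set $s=\log r$, so that $g_+=ds^2+\ga$ with $\ga=r^{-2}g_r$. Let a dot denote
$\pa_s$, and put $A=\frac12\ga^{-1}\dot\ga$, $H=\tr A$ and
$E=\Ric(g_+)+ng_+$. The Gauss and Codazzi equations give
\begin{equation}\label{einstein}
\begin{gathered}
\ga^{-1}E|_{TM}=\ga^{-1}\Ric(\ga)+nI-\dot A-HA,\\
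E(\pa_s,\pa_s)=n-\dot H-\tr A^2,\qquad
E(\pa_s,\cdot)|_{TM}=\dv_\ga A-dH.
\end{gathered}
\end{equation}
Recall how these equations determine \eqref{series}. Adding $r^j\eta$ to
$g_r$ changes the first two expressions at order $r^j$ by
\begin{equation}\label{indicial}
-\tfrac j2\big((j-n)\eta-(\tr\eta)I\big),\qquad -\tfrac j2(j-2)\tr\eta,
\end{equation}
where an index is raised with $g$. This pair determines $\eta$ for all
$j>0$, except for $\tf\eta$ when $j=n$. For fixed $j$ the system is
triangular in the powers of $\log r$. So each $g_{j,l}$ is obtained from $k$
and the preceding coefficients by a finite recursion.

Let $S_0^2$ be the bundle of trace-free symmetric 2-tensors. We identify
$TM$ and $T^*M$ using $g$. The symbol of
$\dv:\Gamma(S^2_0)\rightarrow\Gamma(TM)$ is surjective at every
$\xi\neq0$, null or not. Indeed its transpose $\eta\mapsto\tf(\xi\odot\eta)$
is injective, because $\xi\odot\eta$ has rank at most $2<n$. Let
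$\dv^\dagger$ be the adjoint with respect to positive definite real-analytic
metrics. Then $\dv\dv^\dagger$ is elliptic and self-adjoint with
real-analytic coefficients. Composing its Green operator with $\dv^\dagger$
gives an operator $R:\Gamma(TM)\rightarrow\Gamma(S^2_0)$ which is continuous
in the $C^\nf$ topology, preserves real-analyticity, and satisfies
\begin{equation}\label{rightinverse}
\dv R\dv=\dv.
\end{equation}
In particular, if $\dv k=\zeta_g$ has a smooth solution, it has the
real-analytic solution $R\zeta_g$. The cokernel of $\dv$ is dual to the
space of conformal Killing fields, so there is a solution when this space is
zero.

\section{Global Extension}\label{global}

In this section we prove Theorem~\ref{large}, together with the analog needed
for Theorem~\ref{spin}. Fix a real-analytic splitting $TM=\cD\oplus\cD'$ of
one of the following two types, and define $N$, $m$ and a subbundle
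$\cV\subset S_0^2$ accordingly.
\begin{enumerate}
\item[(I)] $\cD=TM$ and $\cD'=0$. Set $N=2$, $m=n$ and $\cV=S^2_0$.
\item[(II)] $n=6$, and $\cD$ and $\cD'$ are totally null. Set $N=3$, $m=10$
and $\cV=\{\ka:\ka(\cD,\cdot)=0\}$. With indices raised, $\cV=S^2\cD$.
\end{enumerate}
For $\de>0$ let $\La_\de$ be the automorphism of $TM$ equal to $\de$ on $\cD$
and to $\de^2$ on $\cD'$. Then $\La_\de^*g=\de^Ng$. For $y\in M$ let $\fn_y$
be the nilpotent Lie algebra on $T_yM$ in which $\cD_y'$ is central and the
bracket of two elements of $\cD_y$ is the $\cD'$ component of the bracket of
any sections of $\cD$ extending them. Let $\cN_y$ be the simply connected
group. In case (I) it is abelian.

Given a metric $h$ on $M$, let $h'$ be the metric with $\La_\de^*h'=h$, and
define an endomorphism by
$$
\Ric_\de(h)=\La_\de^{-1}\circ h'^{-1}\Ric(h')\circ\La_\de.
$$
Let $e_a$ be a local frame adapted to the splitting, with weights
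$n_a\in\{1,2\}$ and structure functions $c_{ab}^c$. The frame $\de^{n_a}e_a$
has structure functions $\de^{n_a+n_b-n_c}c_{ab}^c$. These are polynomial in
$\de$, and at $\de=0$ they are the structure constants of $\fn_y$. Fix a
real-analytic connection $\nabla$. The Koszul formula in the frame
$\de^{n_a}e_a$ shows that $\Ric_\de(h)$ is a polynomial with real-analytic
coefficients in
\begin{equation}\label{variables}
\de,\quad h,\quad h^{-1},\quad \de\nabla h,\quad \de^2\nabla^2h,
\end{equation}
of degree one in the last variable. It also shows that $\Ric_0(h)_y$ is the
Ricci endomorphism of the left-invariant metric $h_y$ on $\cN_y$.

Put $w=2\cosh s=r+r^{-1}$ and $\tau=\tanh s$.

\begin{definition}\label{model}
A {\it global model} for a real-analytic section $\ka$ of $\cV$ is a family
of metrics $h^0(r)$, real-analytic on $M\times[0,\nf]$, with the following
properties.
\begin{enumerate}
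\item For each $y$, the left-invariant metric $ds^2+w^2h^0_y$ on
$\cN_y\times\R$ is Einstein with constant $-n$.
\item $(1+r^2)^2h^0=g+\ka r^n+O(r^{n+1})$ as $r\rightarrow0$.
\end{enumerate}
Here $1/r$ is used as the coordinate at $r=\nf$.
\end{definition}

\begin{proposition}\label{extension}
Let $k\in\Gamma(S^2_0)$ and $\ka\in\Gamma(\cV)$ be real-analytic, with
$\dv k=\zeta_g$ and $\dv\ka=0$. Suppose that $\ka$ has a global model. Then
for all sufficiently small $\de>0$, the formal solution determined by
$(g,k+\de^{-m}\ka)$ is the expansion at $r=0$ of a Poincar\'e-Einstein metric
\eqref{poincare} on $M\times[0,\nf]$, real-analytic in the interior.
\end{proposition}

We begin with two lemmas. They are a version of Nagumo's weighted norm proof
of the Cauchy-Kovalevskaya theorem; cf.\ \cite{Wa}. Choose a complexification
of $M$ with a Hermitian metric, and set $\Omega_a=\{z:\dist(z,M)<a\}$. We take
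$a$ so small that $\nabla$ and the finitely many real-analytic objects under
consideration extend holomorphically to $\Omega_{2a}$. Let
$\sigma(s)=\arctan e^s$, so that $d\sigma=ds/w$ and $0<\sigma<\pi/2$. For
$b>0$ set
$$
d(s,z)=a-b\sigma(s)-\dist(z,M).
$$
For continuous sections over $\{d>0\}$ which are holomorphic in $z$, define
$$
\|v\|=\sup|v|+\sup d^{1/2}|\nabla v|,\qquad [f]=\sup d^{1/2}|f|.
$$

\begin{lemma}\label{volterra}
Let $U(s,s',z)$, $s'\leq s$, be a continuous family of endomorphisms which is
holomorphic in $z\in\Omega_a$ and bounded. Set
$\cI f(s)=\int_{-\nf}^sU(s,s')f(s')\,d\sigma(s')$. Then
$\|\cI f\|\leq C_0b^{-1}[f]$, with $C_0$ independent of $b$.
\end{lemma}
\begin{proof}
Up to constants, $|Uf|\leq d^{-1/2}[f]$. Cauchy's estimate on a ball of
radius $d/2$ then gives $|\nabla(Uf)|\leq d^{-3/2}[f]$, again up to a
constant. Now use
$$
\int_{-\nf}^sd^{-1/2}\,d\sigma\leq2a^{1/2}b^{-1},\qquad
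\int_{-\nf}^sd^{-3/2}\,d\sigma\leq2b^{-1}d(s,z)^{-1/2}.\qedhere
$$
\end{proof}

\begin{lemma}\label{unique}
Let $v(s,z)$, $s\in\R$, be holomorphic on $\Omega_a$ and satisfy
\begin{equation}\label{linear}
\dot v=Lv+e^s(\cA v+\cB\nabla v).
\end{equation}
Suppose that $\cA$, $\cB$ are holomorphic in $z$ and bounded on each set
$\{s\leq s_0\}$, and that $L$ is a holomorphic endomorphism, independent of
$s$, which is diagonalizable with constant real eigenvalues less than $\mu$.
If $v=O(e^{\mu s})$ as $s\rightarrow-\nf$, then $v=0$.
\end{lemma}
\begin{proof}
For $s\leq0$, variation of constants shows that $v_1=e^{-\mu s}v$ satisfies
$v_1=\cI(\cA v_1+\cB\nabla v_1)$, with the bounded kernel
$U=w(s')e^{s'}e^{(s-s')(L-\mu)}$. Decrease $a$, and take $b$ so large that
$\{d>0\}\subset\{s\leq0\}$. Then $\|v_1\|$ is finite, and by
Lemma~\ref{volterra} it is at most a constant times $b^{-1}\|v_1\|$. So $v_1=0$ on
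$\{d>0\}$ if $b$ is large. By the identity theorem $v$ vanishes for $s$ near
$-\nf$. If $v(s_0)=0$, the same argument with $|s-s_0|$ in place of $\sigma$
shows that $v=0$ for $s$ near $s_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{extension}]
Write $\La_\de^*\ga=w^2h$ and $B=\frac12h^{-1}\dot h$. Then
$\La_\de^{-1}A\La_\de=\tau I+B$. Since $1-\tau^2=4w^{-2}$, the equation
$E|_{TM}=0$ becomes $\cE_\de(h)=0$, where
$$
\cE_\de(h)=\dot B+n\tau B+\tau(\tr B)I+(\tr B)B
-w^{-2}\big(\Ric_\de(h)+4(n-1)I\big).
$$
The model satisfies $\cE_0(h^0)=0$. Below, $o(1)$ refers to
$\de\rightarrow0$ and is uniform on $\R\times\Omega_a$.

We first construct an approximate solution. Let $g_r$ be the formal solution
determined by $(g,k+\de^{-m}\ka)$. Replace $r$ by $\de^{N/2}r$, which is a
translation in $s$. The resulting formal series $h_\de$ is given by
$$
(1+r^2)^2h_\de=\de^{-N}\La_\de^*\,g_{\de^{N/2}r}.
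$$
The right-hand side has constant term $g$. We claim that the trace-free part
of its $r^n$ coefficient is $\ka+o(1)$. In case (I) the difference is
$O(\de^n\log\de)$. In case (II), the $\cD\cD$, $\cD\cD'$ and $\cD'\cD'$
components of the $r^6$ terms are multiplied by $\de^8$, $\de^9$ and
$\de^{10}$. Since $\ka$ has only the last component, the difference is
$O(\de^8\log\de)$. By \eqref{indicial} and \eqref{variables}, the other
coefficients of $h_\de$ are obtained from this one by a recursion depending
polynomially on $\de$. At $\de=0$ the same recursion produces the Taylor
series of $h^0$. Hence every coefficient of $h_\de$ converges to that of
$h^0$, locally uniformly on $\Omega_{2a}$.

Set $\mu=2n+1$ and $\omega(s)=\min(1,e^{\mu s})$. Let $P_\de$ be the sum of
the terms $r^j(\log r)^l$ of $h_\de-h^0$ with $j\leq\mu+2$. Let $\theta(r)$
be a smooth cutoff function equal to $1$ near $0$ and to $0$ for $r\geq1$,
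and put $\wh h=h^0+\theta P_\de$. Then
\begin{equation}\label{error}
|\cE_\de(\wh h)|\leq o(1)\,w^{-2}\omega.
\end{equation}
This is clear on compact $s$-intervals. For $r\geq1$ it follows from
$\cE_\de(h^0)=w^{-2}(\Ric_0-\Ric_\de)(h^0)$. Near $r=0$, $\cE_\de(\wh h)$ is a
holomorphic function of $z$ and of $(r,r\log r)$ in a fixed polydisc, and
this function tends uniformly to zero with $\de$. Its terms of degree
$\leq\mu+2$ in $(r,r\log r)$ vanish because $h_\de$ is a formal solution. So
\eqref{error} follows from Cauchy's estimates.

Next we pass to a first order system for $u=(h,W,C)$, where $W=\de\nabla h$
and $C=wB$:
\begin{equation}\label{system}
\begin{split}
\dot h&=w^{-1}(hC+C^Th),\\
\dot W&=w^{-1}\big(WC+C^TW+\de h\nabla C+\de(\nabla C)^Th\big),\\
\dot C&=-\tau\big((n-1)C+(\tr C)I\big)\\
&\qquad+w^{-1}\big(\Ric_\de+4(n-1)I-(\tr C)C\big).
\end{split}
\end{equation}
Here $\Ric_\de$ is expressed through $h$, $W$ and $\de\nabla W$. The system
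has the form
$$
\dot u=-\tau Lu+w^{-1}\big(F(\de,u)+\de\,G(\de,u)\nabla u\big),
$$
where $L$ is diagonalizable with eigenvalues $0$, $n-1$, $2n-1$, and $F$, $G$
are holomorphic as long as $h$ is nondegenerate. Let $\wh u$ be the triple
formed from $\wh h$, and $u^0$ the triple formed from $h^0$ with $\de=0$.
Then $u^0$ and $(h^0)^{-1}$ are bounded, and $\wh u=u^0+o(1)$.

Let $U_0(s,s')$ be the propagator of the ordinary differential equation
$$
\dot v=-\tau Lv+w^{-1}F_u(0,u^0)v.
$$
Without the last term the propagator is $(w(s')/w(s))^L$, which for
$s'\leq s$ is bounded by a constant times $\omega(s)/\omega(s')$. Since
$w^{-1}$ is integrable, Gronwall's inequality shows that
$U=\omega(s)^{-1}U_0(s,s')\omega(s')$ is bounded for $s'\leq s$. Use this
kernel in Lemma~\ref{volterra} with $b=a/\pi$, so that
$\{d>0\}\supset\R\times\Omega_{a/2}$. Then $u=\wh u+\omega v$ solves
\eqref{system} provided that
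\begin{equation}\label{fixed}
v=\cI\big(f_0+Q(v)\big).
\end{equation}
Here $f_0=(0,0,-w^2\omega^{-1}\cE_\de(\wh h))$, which is $o(1)$ by
\eqref{error}, and
\[
\begin{split}
\omega Q(v)={}&F(\de,u)-F(\de,\wh u)-F_u(0,u^0)\,\omega v\\
&+\de\big(G(\de,u)\nabla u-G(\de,\wh u)\nabla\wh u\big).
\end{split}
\]
We have $Q(0)=0$. Since $\omega\leq1$, the mean value theorem gives, for small
$\eta$ and $\|v_1\|,\|v_2\|\leq\eta$,
$$
[Q(v_1)-Q(v_2)]\leq C_1\big(\eta+o(1)\big)\|v_1-v_2\|,
$$
with $C_1$ independent of $\eta$ and $\de$. Fix $\eta$ small. For small $\de$
the right-hand side of \eqref{fixed} is then a contraction of the ball
$\|v\|\leq\eta$, and its fixed point satisfies $\|v\|=o(1)$. We obtain a
solution of \eqref{system} on $\R\times\Omega_{a/2}$ with
\begin{equation}\label{close}
u=u^0+o(1),\qquad u-\wh u=O(e^{\mu s}).
\end{equation}

From now on $\de$ is fixed. The difference $W-\de\nabla h$ satisfies a
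homogeneous linear ordinary differential equation with integrable
coefficients and tends to zero at $-\nf$, so it vanishes. Thus
$h\Ric_\de$ is symmetric, and $\Sigma=hC-C^Th$ satisfies
$$
\dot\Sigma=-(n-1)\tau\Sigma+w^{-1}\big(\Sigma C+C^T\Sigma-(\tr C)\Sigma\big).
$$
As $\Sigma=O(e^{\mu s})$, it vanishes too. Hence $\cE_\de(h)=0$, that is,
$E|_{TM}=0$. The metric $h$ is real on $M$ because the iteration preserves
reality. Near each $s_0$ the solution agrees with the one given by the
Cauchy-Kovalevskaya theorem, by the last step in the proof of
Lemma~\ref{unique}. So it is real-analytic.

We check that $h$ has the full expansion $h_\de$. Let $v$ be the difference
between $u$ and the triple formed from the truncation of $h_\de$ at a high
order $J$. Near $s=-\nf$ it satisfies an equation of the form \eqref{linear}
up to an error $O(e^{(J-1)s})$. Suppose $v=O(e^{js})$ with
$\mu\leq j\leq J-2$. On a smaller complex neighborhood we then have
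$\dot v-Lv=O(e^{(j+1)s})$, and integrating from $-\nf$ gives
$v=O(e^{(j+1)s})$. By induction the expansion holds to each finite order on
some complex neighborhood of $M$. By \eqref{system} it may be differentiated.

Now consider the remaining components $\al=E(\pa_s,\pa_s)$ and
$\be=E(\pa_s,\cdot)|_{TM}$. Since $E|_{TM}=0$, the contracted Bianchi
identity reads
$$
\dot\al+2H\al+2\dv_\ga\be=0,\qquad \dot\be+H\be=\tfrac12d\al.
$$
At $-\nf$ we have $H=-n+O(e^{2s})$ and $\ga^{-1}=O(e^{2s})$. So
$(\al,e^s\be)$ satisfies a system \eqref{linear} whose leading part has
eigenvalues $2n$ and $n+1$. It vanishes to all orders at $-\nf$, because the
formal solution satisfies all of \eqref{einstein}. Lemma~\ref{unique} gives
$E=0$.

It remains to examine $s\rightarrow+\nf$. As $C$ is bounded, $h$ converges
uniformly on $\Omega_{a/2}$, and the limit is nondegenerate by \eqref{close}.
The endomorphism $Y=wC$ satisfies
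$$
\dot Y=-\tau\big((n-2)Y+(\tr Y)I\big)+\Ric_\de(h)+4(n-1)I-(\tr C)C.
$$
On a smaller complex neighborhood the last three terms are bounded. Since
$n>2$, $Y$ is bounded. Hence $C\rightarrow0$ and these terms converge. It
follows that $Y$ converges and $\dot Y\rightarrow0$. Now
$\dot h=2w^{-2}hY$. So with $x=e^{-s}$, both $\pa_xh=-x^{-1}\dot h$ and
$\pa_x^2h=x^{-2}(\ddot h+\dot h)$ converge as $x\rightarrow0$, together with
their derivatives along $M$. Thus $x^2g_+$ extends to a $C^2$ metric.
Undoing the translation in $s$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{large}]
We apply case (I) of Proposition~\ref{extension} with $\la=\de^{-n}$. It
suffices to exhibit a global model. Let $S=g^{-1}\ka$, and define a positive
real-analytic function $\ep$ by
$$
\ep^2=-\frac{n\tr S^2}{16(n-1)}.
$$
Set
\begin{equation}\label{kasner}
(1+r^2)^2h^0=(1+\ep^2r^{2n})^{2/n}\,
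g\exp\big(\ep^{-1}\arctan(\ep r^n)\,S\big).
\end{equation}
This is a real-analytic family of metrics on $M\times[0,\nf]$, and it
satisfies condition (2) of Definition~\ref{model}. Fix $y$ and put
$\vartheta=ns+\log\ep(y)$. For $\ga=w^2h_y^0$ we find
$$
A=(\tanh\vartheta)I+\frac{n}{4\ep\cosh\vartheta}\,S,\qquad
H=n\tanh\vartheta.
$$
Thus $\dot A+HA=nI$, and the choice of $\ep$ gives $\dot H+\tr A^2=n$. The
slices are flat and $A$ is parallel on them. So $E=0$ by \eqref{einstein}.
\end{proof}

\section{Divergence-Free Tensors}\label{convex}

We keep the notation of \S\ref{global}. In this section we assume the
following property of $\cV$.
\begin{enumerate}
\item[(P)] $\dv$ maps $\Gamma(\cV)$ to $\Gamma(\cD)$. Moreover there is a
linear differential operator $\Pi$ with real-analytic coefficients such that
$\Pi S\in\Gamma(\cV)$ and $\dv\Pi S=\dv S$ whenever $S\in\Gamma(S_0^2)$ and
$\dv S\in\Gamma(\cD)$.
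\end{enumerate}
In case (I) we take $\Pi$ to be the identity. For Bryant's conformal
structures (P) is proved in Lemma~\ref{projection}. By \eqref{rightinverse},
for each $\ka\in\Gamma(\cV)$ the tensor
\begin{equation}\label{project}
\ka-\Pi R\dv\ka
\end{equation}
is a divergence-free section of $\cV$. It is real-analytic if $\ka$ is. Fix
$l$ such that $\Pi R$ is bounded from $C^l$ to $C^0$.

We will use the loop lemma of convex integration (\cite{Gro}, \cite{S}; for
this form see \cite{DMN}). Let $U$ be a ball, $Z$ a finite-dimensional vector
space, and $O\subset U\times Z$ an open set containing $U\times\{0\}$. Let
$e:U\rightarrow Z$ be smooth and compactly supported. Suppose that each $e(y)$
lies in the convex hull of the component of $O_y$ containing $0$. Then there
is a smooth compactly supported map $\ell:U\times\R/\Z\rightarrow Z$ such
that $\ell(y,\theta)\in O_y$ and $\int\ell(y,\theta)\,d\theta=e(y)$.

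\begin{lemma}\label{step}
Let $\cR\subset\cV$ be open and let $\ka$ be a smooth section of $\cR$. Let
$\varphi$ be a smooth function on a ball $U\subset M$ such that
$d\varphi|_\cD$ is nowhere zero. Let $Z\subset\cV|_U$ be a subbundle
annihilated by contraction with $d\varphi$, and let $e$ be a compactly
supported section of $Z$. Suppose that at each point of $U$, $\ka+e$ lies in
the convex hull of the component of $\cR\cap(\ka+Z)$ containing $\ka$. Then
$\cR$ has a smooth section $\ka'$ with
$$
\dv\ka'=\dv(\ka+e).
$$
Moreover, $\ka'-\ka$ can be taken arbitrarily $C^0$-close to a compactly
supported section of $Z$.
\end{lemma}
\begin{proof}
Take $\ell$ from the loop lemma, so that $\ka+\ell$ has values in $\cR$. Set
$f_0=\ell-e$, which has mean zero in $\theta$. Contraction with $d\varphi$
maps $\cV$ onto $\cD$ over $U$. By (P) we can therefore choose successively
compactly supported $\cV$-valued $f_j(y,\theta)$, of mean zero in $\theta$,
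such that
$$
\pa_\theta f_{j+1}(d\varphi,\cdot)=-\dv_yf_j.
$$
Here $\dv_y$ is the divergence with $\theta$ held fixed. For $K$ large put
$f=\sum_{j=0}^{l+1}K^{-j}f_j(y,K\varphi(y))$. Since $f_0(d\varphi,\cdot)=0$,
the sum telescopes:
$$
\dv f=K^{-l-1}(\dv_yf_{l+1})(y,K\varphi(y)).
$$
This is $O(K^{-1})$ in $C^l$. Set $\ka'=\ka+e+f-\Pi R\dv f$. It has the
required divergence, and
$$
\ka'=\ka+\ell(y,K\varphi(y))+O(K^{-1})
$$
uniformly. The values of $\ka+\ell$ lie in a compact subset of $\cR$, so the
result follows for large $K$.
\end{proof}

Observe that if $\cR$ has a smooth divergence-free section, then it has a
real-analytic one. It suffices to approximate in $C^{l+1}$ by a
real-analytic section of $\cV$ and apply \eqref{project}.

\begin{proof}[Proof of Proposition~\ref{tt}]
We are in case (I), with $\cR=\{|\ka|^2<0\}$. The hypothesis implies that $g$
is indefinite. Replacing $g$ by $-g$ if necessary, we may assume
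$p\geq q\geq1$. For a covector $\xi$ with $|\xi|^2>0$, let
$Z_\xi=\{\ka\in S^2_0:\ka(\xi,\cdot)=0\}$. This is the space of trace-free
symmetric forms on $\xi^\perp$. The quadratic form $|\cdot|^2$ is negative
definite on a subspace $Z^-_\xi\subset Z_\xi$ of dimension $(p-1)q\geq2$.

Each translate of $Z_\xi^-$ meets $\cR$ in the complement of a compact convex
set. Such a complement is connected and its convex hull is the whole
translate. Any segment lies in $\cR$ after it is moved far enough in a
direction of $Z^-_\xi$. Hence for every $\ka$, the set $\cR\cap(\ka+Z_\xi)$ is
connected and its convex hull is $\ka+Z_\xi$. So the convexity hypothesis of
Lemma~\ref{step} always holds for $Z=Z_{d\varphi}$ if $|d\varphi|^2>0$.

The $Z_\xi$ span $S^2_0$, since $S_0^2$ is an irreducible representation of
$O(p,q)$. Let $\ka_0$ be a smooth section of $\cR$. Using a partition of
unity, write $-\ka_0=e_1+\cdots+e_J$, where $e_j$ is a section of
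$Z_{d\varphi_j}$ compactly supported in a ball on which $|d\varphi_j|^2>0$.
Applying Lemma~\ref{step} $J$ times gives a section of $\cR$ with divergence
$\dv(\ka_0+\sum e_j)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Split $TM$ orthogonally into a positive subbundle $T^+$ and a negative
subbundle $T^-$. The bundle $T^+\otimes T^-$ has rank $pq>n$, so it has a
nowhere zero section. The symmetrization of this section is trace-free and
satisfies $|\ka|^2<0$. By \S\ref{background} there is a real-analytic
solution of $\dv k=\zeta_g$. Now apply Proposition~\ref{tt} and
Theorem~\ref{large}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{entire}]
Replacing $g_\rho$ by $-g_{-\rho}$ changes $\gt$ to $-\gt$ up to a
diffeomorphism. So the region $\rho>0$ for $g$ corresponds to the region
$\rho<0$ for $-g$. The condition $|\ka|^2<0$ is the same for $g$ and $-g$.

If $n$ is even, the formal solution for $(g,k+\la\ka)$ corresponds in this way
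to the one for $(-g,\pm(k+\la\ka))$. For large $\la$, Theorem~\ref{large}
applies to both. The two halves have the same expansion in $\rho$ and
$\log|\rho|$. Its first possible nonsmooth term is $\rho^{n/2}\log|\rho|$,
which is $C^2$, and there is no such term if the obstruction tensor vanishes.

If $n$ is odd, apply Theorem~\ref{large} to $(g,\la\ka)$ and $(-g,\la\ka)$.
Both halves agree with the usual power series solution in $\rho$ up to terms
of order $|\rho|^{n/2}$. Since $n/2>2$, they join to a $C^2$ metric.
\end{proof}

\section{$\Spin(3,4)$ Holonomy}\label{holonomy}

Let $\cD$ be an oriented real-analytic generic 3-plane field on $M^6$ and
let $g$ be a real-analytic metric in Bryant's conformal class. We use the
following facts from \cite{Br}. The assignment $\cD\mapsto c$ commutes with
diffeomorphisms, and $c$ at a point is a real-analytic function of a finite
jet of $\cD$. The plane field $\cD$ is totally null, and
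\begin{equation}\label{volume}
\operatorname{vol}(X_1,X_2,X_3)=g([X_1,X_2],X_3),\qquad X_i\in\Gamma(\cD),
\end{equation}
is a volume form on $\cD$. Choose a real-analytic totally null complement
$\cD'$. We are then in case (II), with $\cV=S^2\cD$.

We label the coordinates $t$, $\rho$ in \eqref{ambient} by the indices $0$,
$\nf$ and set $T=t\pa_t$. Along $\{t=1,\rho=0\}$, the ambient tangent bundle
with its Levi-Civita connection $\nt$ is the standard tractor bundle
(\cite{CG}; see \S2 of \cite{GW}). At $t=1$ one has
\begin{equation}\label{connection}
\begin{gathered}
\nt_iT=\pa_i,\qquad
\nt_i\pa_\rho=\nt_\nf\pa_i=\tfrac12g^{kl}g'_{il}\,\pa_k,\\
\nt_i\pa_j=\Gamma_{ij}^k\pa_k-\tfrac12g'_{ij}T+(\rho g_{ij}'-g_{ij})\pa_\rho,
\end{gathered}
\end{equation}
together with $\nt_\nf T=\pa_\rho$ and $\nt_\nf\pa_\rho=0$. Here $'=\pa_\rho$,
and $g_{ij}$ and $\Gamma_{ij}^k$ refer to $g_\rho$. The curvature satisfies
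$\Rt(T,\cdot)=0$. Hammerl-Sagerschnig \cite{HS} showed that $c$ has a spin
structure, and that one of the two rank 8 half-spin tractor bundles $\cS$ has
a parallel section $\psi$ with $\langle\psi,\psi\rangle\neq0$ such that
\begin{equation}\label{kernel}
\cD=\{X\in TM:T\cdot X\cdot\psi=0\}.
\end{equation}
The dot is Clifford multiplication.

For $S\in\Gamma(S_0^2)$ write $S_i=S_i{}^j\pa_j$. Since $S$ is symmetric and
trace-free, $S^{ij}\pa_i\cdot\pa_j=0$. Also $T\cdot T=0$. So
\eqref{connection} gives, for the coupled tractor and Levi-Civita connection,
\begin{equation}\label{divspin}
\nabla^i(T\cdot S_i\cdot\psi)=T\cdot\dv S\cdot\psi.
\end{equation}

\begin{lemma}\label{projection}
Property {\rm(P)} holds.
\end{lemma}
\begin{proof}
The first assertion follows from \eqref{kernel} and \eqref{divspin}. For the
second, identify an infinitesimal deformation $\al:\cD\rightarrow TM/\cD$ of
$\cD$ with the bilinear form $g(\al X,Y)$ on $\cD$. Let $\cC\al\in
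\Gamma(S^2_0)$ be the resulting variation of Bryant's metric, normalized to
have fixed volume form. Then $\cC$ is a linear differential operator with
real-analytic coefficients. Since the deformed plane field is null for the
deformed metric,
\begin{equation}\label{null}
(\cC\al)(X,Y)=-\al(X,Y)-\al(Y,X),\qquad X,Y\in\cD.
\end{equation}
For a vector field $V$ put $\al_V(X,Y)=g([V,X],Y)$. Naturality gives
$\cC\al_V=\tf\cL_Vg$.

Let $\Pi=-\frac12\cC^*:\Gamma(S_0^2)\rightarrow\Gamma(\cD\otimes\cD)$, where
$\cC^*$ is the formal transpose. Then
\begin{equation}\label{transpose}
\int\langle\Pi S,\al_V\rangle=-\tfrac12\int\langle S,\cL_Vg\rangle
=\int g(\dv S,V).
\end{equation}
Suppose $\dv S\in\Gamma(\cD)$. The right-hand side vanishes for
$V\in\Gamma(\cD)$. By \eqref{volume}, $\al_V$ is then an arbitrary skew form.
So $\Pi S$ is symmetric. For any $V$, \eqref{null} now gives
$$
\int g(\dv\Pi S,V)=-\tfrac12\int\langle\Pi S,\cC\al_V\rangle
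=\int\langle\Pi S,\al_V\rangle.
$$
Comparing with \eqref{transpose} shows that $\dv\Pi S=\dv S$.
\end{proof}

\begin{lemma}\label{signature}
If $\cD$ has a line subbundle, then $S^2\cD$ has a real-analytic
divergence-free section of signature $(2,1)$.
\end{lemma}
\begin{proof}
Regard elements of $S^2\cD$ as quadratic forms on $\cD^*$, and let $\cR$
consist of those with two positive directions and one negative direction.
The hypothesis gives a smooth section $\ka_0$ of $\cR$. We can write $-\ka_0$
as a finite sum of terms $fX\otimes X$, where $X$ is a nonvanishing local
section of $\cD$ and $f$ is compactly supported in its domain. It therefore
suffices to show that for any section $\ka$ of $\cR$ and any such term, there
is a section of $\cR$ with divergence $\dv(\ka+fX\otimes X)$.

At each point the annihilator of $X$ in $\cD^*$ is a plane, so it contains a
direction on which $\ka$ is positive. Hence the support of $f$ is covered by
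finitely many balls, each carrying a function $\varphi$ with $X\varphi=0$ and
$\ka(d\varphi,d\varphi)>0$. On such a ball choose a frame $X_1$, $X_2$,
$X_3=X$ of $\cD$ with $X_1\varphi=1$ and $X_2\varphi=0$. Let $Z$ be spanned by
$X_2\odot X_3$ and $X_3\otimes X_3$. On $\ka+Z$ only the entries $\ka^{23}$ and
$\ka^{33}$ vary, and
$$
\det\ka=-\ka^{11}(\ka^{23})^2+2\ka^{12}\ka^{13}\ka^{23}
+\big(\ka^{11}\ka^{22}-(\ka^{12})^2\big)\ka^{33}-\ka^{22}(\ka^{13})^2,
$$
with $\ka^{11}>0$. If the coefficient of $\ka^{33}$ is zero, the whole line
$\ka+\R X\otimes X$ lies in $\cR$. Otherwise $\{\det<0\}$ is the nonconvex
side of a parabola. It is then connected, hence contained in $\cR$, and its
convex hull is the plane. In either case Lemma~\ref{step} applies to any
multiple of $X\otimes X$ compactly supported in the ball.

Split $f$ by a partition of unity and treat the pieces in turn. Elements of
each $Z$ vanish on the annihilator of $X$. So by the last assertion of
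Lemma~\ref{step}, the inequalities $\ka(d\varphi,d\varphi)>0$ near the
supports of the remaining pieces can be preserved at each step.
\end{proof}

Next we extend $\psi$ past the critical order. The problem was posed in
\cite{GW}. The use of the Yang-Mills equation for the ambient connection, and
the identification of the remaining freedom with the divergence-free sections
of $S^2\cD$, follow Hammerl \cite{H}, who treats the local obstruction-flat
case. We need a statement which is global on $M$ and allows logarithms.

Extend $\psi$ by parallel translation along the $\rho$-lines and the
$t$-lines. These translations commute because $\Rt(T,\cdot)=0$. We work in a
spinor frame which is parallel along both, so that the connection takes the
form $\pa_t$, $\pa_\rho$, $D_i$, with $D_i$ independent of $t$. Set
$\chi=\nt\psi$. Then $\chi_0=\chi_\nf=0$, and $\chi_i$ is independent of $t$
and vanishes at $\rho=0$. The covariant exterior derivative of $\chi$ is
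$\Theta_{IJ}=\Rt_{IJ}\psi$. Its nonzero components are
$\Theta_{\nf i}=\chi_i'$ and $\Theta_{ij}=D_i\chi_j-D_j\chi_i$. Since $\gt$ is
Ricci-flat, the two Bianchi identities imply
\begin{equation}\label{bianchi}
dx^I\cdot\Theta_{IJ}=0,\qquad \nt_I\Theta^{IJ}=\Rt^{IJ}\chi_I.
\end{equation}
Let $\nu=|\det g_\rho|^{1/2}$. The volume density of $\gt$ is $t^7\nu$, and
$\Theta^{0i}=t^{-3}g^{ij}\chi_j'$ and
$\Theta^{\nf i}=-2\rho t^{-4}g^{ij}\chi_j'$. So at $t=1$ the components $J=i$
and $J=0$ of the second identity are
\begin{gather}
(2-2\rho\pa_\rho)(\nu g^{ij}\chi_j')+D_j(\nu\Theta^{ji})
=\nu\Rt^{ji}\chi_j,\label{ym}\\
D_i(\nu g^{ij}\chi_j')=\nu g^{ij}\Rt_{\nf j}\chi_i.\label{gauss}
\end{gather}
These identities hold for formal solutions as well as for actual ones.

\begin{proposition}\label{parallel}
Suppose $\dv k=\zeta_g$ is solvable. Then it has a real-analytic solution $k$
with the following property: for every divergence-free
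$\ka\in\Gamma(S^2\cD)$, the formal solution determined by $(g,k+\ka)$ has
$\chi=0$.
\end{proposition}
\begin{proof}
Start with any real-analytic solution $k$. Then $\chi$ is a series in $\rho$
and $\log|\rho|$. Let $\rho^j$, $j\geq1$, be the lowest power which occurs.
Only the first term of \eqref{ym} contributes at order $\rho^{j-1}$. Its
indicial polynomial $2j(2-j)$ has a simple root at $j=2$. So $j=2$ and there
is no logarithm at this order. Thus
$$
\chi_i=\rho^2\eta_i+\text{higher order terms},
$$
and $\chi=0$ if $\eta=0$.

The lowest order terms of the first identity of \eqref{bianchi} for $J=i$ and
$J=\nf$, of the identity $\langle\psi,\chi_i\rangle=0$, and of \eqref{gauss}
give
\begin{equation}\label{eta}
T\cdot\eta_i=0,\qquad dx^i\cdot\eta_i=0,\qquad
\langle\psi,\eta_i\rangle=0,\qquad \nabla^i\eta_i=0.
\end{equation}
The kernel of $T\cdot$ on $\cS$ is maximal isotropic. It does not contain
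$\psi$, so it meets $\psi^\perp$ in a space of dimension 3. By \eqref{kernel}
this space is the isomorphic image of $\cD'$ under
$Y\mapsto T\cdot Y\cdot\psi$. Let $X_a$, $Y_a$ be local frames of $\cD$,
$\cD'$ with $g(X_a,Y_b)=\de_{ab}$. It follows that there is a unique bilinear
form $S$ on $TM\times\cD$ such that
$$
\eta(V)=\sum_bS(V,X_b)\,T\cdot Y_b\cdot\psi.
$$
The spinor $\psi_0=T\cdot\psi$ is nonzero and is annihilated by the $X_a$.
Hence $\psi_0$ and the $Y_a\cdot Y_b\cdot\psi_0$ for $a<b$ are linearly
independent. The second equation of \eqref{eta} reads
$$
\sum_{a,b}\big(S(X_a,X_b)\,Y_a\cdot Y_b+S(Y_a,X_b)\,X_a\cdot Y_b\big)
\cdot\psi_0=0.
$$
So $S$ is symmetric on $\cD\times\cD$ and $\sum_aS(Y_a,X_a)=0$. Therefore $S$
extends to a real-analytic section of $S_0^2$ vanishing on $\cD'\times\cD'$,
and $\eta_i=T\cdot S_i\cdot\psi$. By \eqref{divspin} and the last equation of
\eqref{eta}, $\dv S\in\Gamma(\cD)$. Replacing $S$ by $S-\Pi S$ does not
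change $T\cdot S_i\cdot\psi$. So we may assume that $\dv S=0$.

Now change $k$ by a divergence-free tensor, so that $g_\rho$ changes by
$\rho^3K$ plus higher order terms. By \eqref{connection}, parallel
translation in $\rho$ changes only at order $\rho^3$. The operator $\nt_i$
changes at order $\rho^2$ by the endomorphism
\begin{equation}\label{variation}
\tfrac32\,T\wedge K_i:\
V\mapsto\tfrac32\big(\gt(T,V)K_i-\gt(K_i,V)T\big).
\end{equation}
So $\eta_i$ changes by a fixed nonzero multiple of $T\cdot K_i\cdot\psi$.
Taking $K$ to be the appropriate multiple of $S$ makes $\eta=0$. By
\eqref{kernel}, a further change by a section of $S^2\cD$ does not affect
$\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{spin}]
Take $k$ from Proposition~\ref{parallel} and $\ka$ from
Lemma~\ref{signature}. Proposition~\ref{nilmodel} below shows that $\ka$ has a
global model. For small $\de$, Proposition~\ref{extension} therefore gives a
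Poincar\'e-Einstein metric with data $(g,k+\de^{-10}\ka)$.

For this metric, $\chi$ is holomorphic on a complex neighborhood of $M$ for
all $\rho\leq0$. By Proposition~\ref{parallel} it vanishes to any given order
at $\rho=0$, after shrinking the neighborhood. Since $2\rho\pa_\rho=\pa_s$,
equation \eqref{ym} has the form
$$
(\pa_s-4)(\nu g^{ij}\dot\chi_j)=e^{2s}(\mathcal{Q}\chi)^i.
$$
Here $\mathcal{Q}$ is a linear second order operator along $M$ whose
coefficients are holomorphic and bounded on each set $\{s\leq s_0\}$. Thus
$(\chi,\nabla\chi,e^{-s}\nu g^{-1}\dot\chi)$ satisfies a system of the form
\eqref{linear}, and Lemma~\ref{unique} gives $\chi=0$. So $\psi$ is parallel
on the whole cone. The holonomy algebra is then contained in its stabilizer,
which is $\spin(3,4)$, of dimension 21.

It remains to show that the holonomy algebra has dimension at least 21 for
small $\de$. Fix $y\in M$. Write the ambient curvature and its covariant
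derivatives at $y$ in the frame rescaled by $\La_\de$, at the value $s=0$ of
the translated coordinate. By \eqref{system}, \eqref{close} and the Koszul
formula, each of these tensors converges as $\de\rightarrow0$ to the
corresponding tensor of the cone over the model on $\cN_y\times\R$. For a
real-analytic metric their values span the holonomy algebra. So it suffices to
prove the lower bound for the model.

By \eqref{volume}, the metric $g_y$ on $\cN_y$ is bi-invariant. It is flat,
since $\cN_y$ is 2-step nilpotent. It represents Bryant's conformal structure
of the left-invariant plane field $\cD_y$. Indeed that structure is
left-invariant, satisfies \eqref{volume}, has $\cD_y$ null, and has $\cD_y'$
null because it is invariant under the automorphisms $\La_\de$. The tractor
connection of $\cN_y$ is flat. Use it to identify all the tractor fibers with
$\R^{4,4}$. The lines $\ell=\R T$ then fill an open subset $\mathcal U$ of the
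null quadric. By \eqref{kernel} for $\cN_y$,
$$
T\wedge\cD_y=\spin(3,4)\cap(\ell\wedge\ell^\perp).
$$

The ambient metric of the model extends analytically across $\rho=0$, with
$g_\rho=g_y-8\ka_y\rho^3+O(\rho^4)$. Comparison with the flat ambient metric
by means of \eqref{variation} shows that $\Rt_{\nf i}$ is a nonzero multiple of
$\rho\,T\wedge\ka_i$, modulo $O(\rho^2)$. As $\ka_y$ is nondegenerate, the
holonomy algebra of the model contains
$\spin(3,4)\cap(\ell\wedge\ell^\perp)$ for all $\ell\in\mathcal U$. These
spaces depend equivariantly on $\ell$ under $\Spin(3,4)$, and $\mathcal U$ is
open. Hence their span is a nonzero ideal in $\spin(3,4)$ (cf.\ \cite{H}).
Since $\spin(3,4)$ is simple, the span has dimension 21.
\end{proof}

\section{Appendix}\label{appendix}

Here we construct the global model used in \S\ref{holonomy}. The notation is
as in that section.

\begin{proposition}\label{nilmodel}
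Every real-analytic section $\ka$ of $S^2\cD$ with $\det\ka<0$ has a global
model.
\end{proposition}
\begin{proof}
The inverse of $\ka$ is a quadratic form on $\cD$. There is a unique positive
real-analytic function $\ep$ such that $\be=-4\ep\ka^{-1}$ has determinant 1
with respect to the volume form \eqref{volume}. Fix $y$. Define a cross
product on $\cD_y$ by $\be(u\times v,\cdot)=\operatorname{vol}(u,v,\cdot)$.
For $u\in\cD_y$ set $X_u=u$, and define $Y_u\in\cD_y'$ by
$g(Y_u,X_v)=\be(u,v)$. Then $[X_u,X_v]=Y_{u\times v}$ in $\fn_y$. Let $e$, $f$
be the $\cD_y$-valued 1-forms with $e(X_u+Y_v)=u$ and $f(X_u+Y_v)=v$. In these
terms
$$
g=2\be(e,f),\qquad \ka=-4\ep\,\be(f,f).
$$

Define functions $a$ and $\phi$ of $r$ by
$$
a^5=r^{-10}+\ep^3r^{10},\qquad \dot\phi=\frac{3a^3}{2\ep},\qquad
\phi=-\frac{r^{-6}}{4\ep}+O(r^{14})\quad\text{as }r\rightarrow0,
$$
and set
\begin{equation}\label{explicit}
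\ga=P\be(e,e)+Q\be(f+\phi e,f+\phi e),\qquad
P=\frac{a^4}{4\ep},\quad Q=-\frac{4\ep}{a^2}.
\end{equation}
We claim that $h^0=w^{-2}\ga$ is a global model.

Near $r=0$, the functions $r^2a$ and $r^6\phi$ are convergent series in
$r^{20}$, and
$$
r^2(P+Q\phi^2)=O(r^{14}),\quad r^2Q\phi=1+O(r^{20}),\quad
r^2Q=-4\ep r^6+O(r^{26}).
$$
This gives analyticity at $r=0$ and condition (2) of Definition~\ref{model}.
The function $a$ is even about the point $s_0$ where $\ep^3r^{20}=1$, so
$\phi-\phi(s_0)$ is odd about $s_0$. Hence reflection about $s_0$ has the same
effect on $\ga$ as the invertible substitution $f\mapsto-f-2\phi(s_0)e$. So
$h^0$ is also analytic and nondegenerate at $r=\nf$. All the data depend
analytically on $y$.

To verify the Einstein equation, use the frame $(X_u-\phi Y_u,\,Y_u)$. It has
the same brackets as $(X_u,Y_u)$, and its two blocks are orthogonal. For a
nilpotent metric Lie algebra with orthonormal basis $e_i$ and signs
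$\varepsilon_i$, one has
$$
\Ric(V,V)=-\tfrac12\sum_i\varepsilon_i\,\ga([V,e_i],[V,e_i])
+\tfrac14\sum_{i,j}\varepsilon_i\varepsilon_j\,\ga([e_i,e_j],V)^2.
$$
Since $\det\be=1$, we have
$\be(u\times v,u\times v)=\be(u,u)\be(v,v)-\be(u,v)^2$. So the Ricci
endomorphism is $-Q/P^2$ on the first block and $Q/2P^2$ on the second. Put
$\vartheta=\dot a/2a$ and $\upsilon=1-\vartheta^2=4\ep^3a^{-10}$, so that
$\dot\vartheta=10\upsilon$. In $2\times2$ block form,
$$
\ga^{-1}\Ric(\ga)=\begin{pmatrix}16\upsilon&0\\0&-8\upsilon\end{pmatrix},
\qquad
A=\begin{pmatrix}4\vartheta&-12\ep a^{-3}\\
3a^3/4\ep&-2\vartheta\end{pmatrix}.
$$
Thus $H=6\vartheta$ and $A_{12}A_{21}=-9$. Because the frame moves, the matrix
of $\dot A$ is the derivative of the matrix of $A$ plus
$$
\left[\begin{pmatrix}0&0\\-\dot\phi&0\end{pmatrix},A\right]
=\begin{pmatrix}-18&0\\-12\vartheta A_{21}&18\end{pmatrix}.
$$
The derivatives of $A_{12}$ and $A_{21}$ are $-6\vartheta A_{12}$ and
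$6\vartheta A_{21}$. So the off-diagonal entries of $\dot A+HA$ vanish. The
diagonal entries are
$$
40\upsilon+24\vartheta^2-18=6+16\upsilon,\qquad
-20\upsilon-12\vartheta^2+18=6-8\upsilon.
$$
Hence $E|_{TM}=0$ by \eqref{einstein}. Next,
$\dot H+\tr A^2=60\upsilon+3(20\vartheta^2-18)=6$, so $E(\pa_s,\pa_s)=0$.
Finally, the mixed component of $E$ is an element of $\fn_y^*$ invariant under
$SO(\be)$, so it is zero.
\end{proof}

\end{document}
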